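\documentclass{amsart}
\usepackage{amssymb}
\newtheorem*{introthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\def\div{\operatorname{div}}
\def\quot{/\!\!/}
\def\mal{\!\cdot\!}
\def\b#1{\overline{#1}}
\def\KK{{\mathbb K}}
\def\CC{{\mathbb C}}
\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\PP{{\mathbb P}}
\def\OO{{\mathcal O}}
\def\Cl{\operatorname{Cl}}
\def\Supp{\operatorname{Supp}}
\def\SL{\operatorname{SL}}

\begin{document}
\title{GIT-equivalence without finite generation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe the GIT-equivalence of all linearized Weil divisors for a reductive group acting on an arbitrary normal variety. We extend the correspondence between sets of semistable points and GIT-bags, which Berchtold and Hausen proved for torus actions on projective varieties with finitely generated Cox ring. We then show that finitely many rational walls reduce the problem to the trivial group: on each cell, the set of semistable points is the preimage of the ample locus of a linearly varying divisor on a fixed variety. As an application, there are only finitely many GIT-classes if the general orbit has codimension at most one. In codimension two, every finitely generated cone of effective classes has a finite rational polyhedral decomposition by GIT-classes. Both bounds are sharp.
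\end{abstract}

\maketitle

\section*{Introduction}

Let a reductive group $G$ act on a normal variety $X$. Mumford~\cite{Mu} attaches to each linearized line bundle an open set of semistable points, and Hausen~\cite{Ha} carried this construction over to linearized Weil divisors. Thus every class $\xi$ in the rational vector space
$$V \; := \; \Cl_G(X)\otimes_\ZZ\QQ$$
of linearized divisor classes defines an open set $X^{ss}(\xi)$ with a good quotient. Two classes are GIT-equivalent if they define the same set. For ample classes on a projective $X$, this relation is given by a finite rational fan, see~\cite{DoHu}, \cite{Th} and~\cite{Re}.

The remaining classes were studied by Berchtold and Hausen~\cite{BeHa}. They assume that the characteristic is zero, $G$ is a torus, $X$ is projective, $\Cl(X)$ is free, and the Cox ring of $X$ is finitely generated. They assign to $\xi$ a cone $\mu(\xi)$, its \emph{GIT-bag}. Their main result~\cite[Theorem~4.3]{BeHa} identifies the sets $X^{ss}(\xi)$, ordered by reverse inclusion, with a finite partially ordered set of polyhedral GIT-bags. Arzhantsev and Hausen~\cite{ArHa} treat connected reductive groups, again for a finitely generated Cox ring, and construct the maximal open sets with a quasiprojective quotient. Without finite generation, one knows that there are only finitely many such maximal sets in characteristic zero, by Bia{\l}ynicki-Birula~\cite{BB} and Benoist~\cite{Be}; see~\cite{Zh} for a related result on stacks. These finiteness theorems do not tell how $X^{ss}(\xi)$ varies with $\xi$.

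We answer this question in the following setting: $G$ is any reductive group, $X$ is any normal $G$-variety, and the characteristic is arbitrary. The space $V$ may be of infinite dimension. The first step is elementary. We define orbit cones and GIT-bags directly on $X$, and obtain the following, see Theorem~\ref{bags} and Proposition~\ref{torus}.

\begin{introthm}
For any two classes $\xi_1,\xi_2\in V$ admitting semistable points, we have
$$X^{ss}(\xi_1)\subset X^{ss}(\xi_2)\iff \mu(\xi_1)\ge\mu(\xi_2).$$
If $G$ is a torus and $X$ is projective, then the ordering is given by the same rule as in~\cite{BeHa}.
\end{introthm}

In general, the ordering has to record which faces of an orbit cone are attained in the orbit closure. This cannot be avoided: in Example~\ref{sl2}, two smooth projective toric $\SL_2$-varieties have the same orbit cones and the same GIT-bags, but different orderings.

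The real issue is what remains of finiteness and polyhedrality. For the trivial group acting on a variety $Y$, we call $Y^{ss}(\Delta)$ the \emph{ample locus} of the divisor $\Delta$. For $Y$ projective and $\Delta$ $\QQ$-Cartier, it is the complement of the augmented base locus~\cite{ELMNP}. Already these sets can be infinite in number. Our main result says that this is the only source of infinite behaviour, see Theorem~\ref{reduction}.

\begin{introthm}
Finitely many rational walls cut $V$ into cells with the following property. For every cell $\sigma$ containing a class with semistable points, there are an invariant open set $U_\sigma\subset X$ with a good quotient $\pi_\sigma\colon U_\sigma\to Z_\sigma$, an open embedding of $Z_\sigma$ into a normal variety $Y_\sigma$, and a linear map $\lambda_\sigma$ with values in $\Cl(Y_\sigma)_\QQ$, such that
$$X^{ss}(\xi) \; = \; \pi_\sigma^{-1}\bigl(Y_\sigma^{ss}(\lambda_\sigma(\xi))\bigr)\qquad\text{for all }\xi\in\sigma .$$
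\end{introthm}

Conversely, the trace on $Z_\sigma$ of every ample locus of $Y_\sigma$ can be read off from some $X^{ss}(\xi)$. This gives an exact criterion for finiteness, see Corollary~\ref{criterion}. Moreover, $\dim Y_\sigma$ is bounded by the codimension $d(X)$ of a general $G$-orbit, and this number determines how much of the polyhedral picture always survives, see Theorem~\ref{small} and Example~\ref{sharp}.

\begin{introthm}
\begin{enumerate}
\item If $d(X)\le1$, then $X^{ss}(\xi)$ is constant on the cells of a finite set of rational walls. In particular, there are only finitely many GIT-bags.
\item If $d(X)=2$, then every cone generated by finitely many $G$-effective classes is a finite union of relatively open rational polyhedral cones on which $X^{ss}(\xi)$ is constant.
\item Over $\CC$, for every connected $G$, there are projective $G$-varieties with $d(X)=2$ violating the conclusion of~(i), and projective $G$-varieties with any given $d(X)\ge3$ violating the conclusion of~(ii).
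\end{enumerate}
\end{introthm}

For the trivial group and a smooth projective surface, statement~(ii) corresponds to the Zariski chamber decomposition of Bauer, K\"uronya and Szemberg~\cite{BKS}.

We use several ideas from elsewhere. Section~\ref{sec:bags} follows the pattern of~\cite{BeHa}. Excluding nonseparatedness by the sign of a valuative invariant is akin to an argument of Heinloth~\cite{He}. The formula by which we push divisors to the quotient is familiar from the polyhedral divisors of Altmann and Hausen~\cite{AlHa}. The comparison of two decompositions in Lemma~\ref{surface} adapts a device of Bauer~\cite{Ba}.

The paper is organized as follows. Section~\ref{sec:ss} expresses semistability in terms of invariant divisors, and Section~\ref{sec:bags} introduces the GIT-bags. In Section~\ref{sec:walls}, we find walls such that the sets of semistable points of a cell fit into one good quotient. The main theorem is proved in Section~\ref{sec:quot} and applied in Section~\ref{sec:small}. Section~\ref{sec:ex} contains the examples.

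\tableofcontents

\section{Semistable points}
\label{sec:ss}

In this section, we fix the notation and collect three simple facts on affine invariant open sets.

The ground field $\KK$ is algebraically closed, varieties are integral and separated, and points are closed points. The group $G$ is reductive, possibly disconnected, and $X$ is a normal $G$-variety. A \emph{divisor} is a Weil divisor with rational coefficients. We write $D_E$ for the coefficient of $E$ in $D$, and $X_D:=X\setminus\Supp D$ if $D$ is effective. We shall often use \emph{purity}: the complement of a nonempty affine open subset of a variety has pure codimension one. For a function field $F$, put $F^*_\QQ:=F^*\otimes_\ZZ\QQ$. Divisors and values of its elements are defined by linearity, and an element is called regular, or a unit, if some positive power of it is so.

A \emph{good quotient} of an invariant open set $U\subset X$ is an affine invariant morphism $\pi\colon U\to Z$ to a variety with $\OO_Z=(\pi_*\OO_U)^G$. We use its standard properties~\cite{Mu}: $Z$ is normal, $\pi$ is surjective and categorical, it maps disjoint closed invariant sets to disjoint closed sets, and each fibre contains exactly one closed orbit. In particular, if $U$ is affine, a closed orbit has a basis of invariant neighbourhoods of the form $U_h$ with $h\in\OO(U)^G$. An invariant open subset of $U$ is \emph{saturated} if it contains the closure in $U$ of each of its orbits. In the presence of $\pi$, the saturated subsets are the sets $\pi^{-1}(O)$ with $O\subset Z$ open.

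The group $\Cl_G(X)$ is the group of linearized line bundles on the smooth locus of $X$, and $V:=\Cl_G(X)\otimes\QQ$. An invariant divisor $D$ is canonically linearized and so has a class $[D]\in V$. We have $[D]=[D']$ if and only if $D'=D+\div h$ with $h\in(\KK(X)^G)^*_\QQ$. Let $|\xi|$ be the set of effective invariant divisors of class $\xi$, and call $\xi$ \emph{$G$-effective} if $|\xi|\ne\emptyset$. Up to scaling, the members of $|\xi|$ are the zero divisors of the invariant sections of positive multiples of $\xi$. So the definition of semistability in~\cite{Ha} and~\cite{BeHa} reads
$$X^{ss}(\xi) \; = \bigcup_{D\in|\xi|,\ X_D\text{ affine}} X_D .$$
A point is \emph{$\xi$-polystable} if its orbit is a closed subset of $X^{ss}(\xi)$.

\begin{lemma}
\label{basic}
\begin{enumerate}
\item Let $D\in|\xi|$ and $0\ne h\in\OO(X_D)^G$. Then $(X_D)_h=X_{D'}$ for some $D'\in|\xi|$.
\item Let $D,D'\in|\xi|$. Then $X_D\cap X_{D'}=(X_D)_h$ for some $h\in\OO(X_D)^G$.
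\item Let $G\mal x$ be closed in two affine invariant open sets $U$ and $U'$. Then there is an $h\in\OO(U)^G$ such that $U_h$ contains $x$ and is a saturated subset of $U'$.
\end{enumerate}
\end{lemma}

\begin{proof}
For~(i), take $D'=D+\varepsilon\div h$ with $\varepsilon>0$ small. For~(ii), take $h$ with $\div h=n(D'-D)$, where $n>0$. For~(iii), choose $g\in\OO(U')^G$ with $x\in U'_g\subset U$, and then $h\in\OO(U)^G$ with $x\in U_h\subset U'_g$. Then $U_h=(U'_g)_h$ is saturated in $U'$.
\end{proof}

By~(ii), every affine $X_D$ with $D\in|\xi|$ is saturated in $X^{ss}(\xi)$. Hence a point is $\xi$-semistable if and only if its orbit closure contains a $\xi$-polystable orbit, and this orbit is then unique. From~(i) and~(iii) we obtain:

\begin{corollary}
\label{chart}
Let $\pi\colon U\to Z$ be a good quotient of an invariant open set, and let $x$ be $\xi$-polystable with $G\mal x$ closed in $U$. Then there are $D\in|\xi|$ and an affine neighbourhood $O$ of $\pi(x)$ with $X_D=\pi^{-1}(O)$.
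\end{corollary}

\section{GIT-bags}
\label{sec:bags}

In this section, we define GIT-bags without reference to a Cox ring and show that they describe the partially ordered collection of sets of semistable points.

The \emph{relative interior} $\omega^\circ$ of a convex cone $\omega\subset V$ consists of those $\xi\in\omega$ such that for every $\eta\in\omega$ we have $\xi-\varepsilon\eta\in\omega$ for some $\varepsilon>0$. Note that $\omega^\circ+\omega\subset\omega^\circ$. A convex subcone is a \emph{face}, written $\omega_0\preceq\omega$, if $\xi,\eta\in\omega$ and $\xi+\eta\in\omega_0$ imply $\xi,\eta\in\omega_0$. Two faces whose relative interiors meet are equal.

\begin{definition}
The \emph{orbit cone} of $x\in X$ is the convex cone
$$\omega(x) \; := \; \{[D];\ D\text{ effective and invariant},\ x\in X_D\}.$$
The point $x$ is \emph{relevant} if $G\mal x$ is a closed subset of some affine invariant open set. We write $C(X)$ for the set of orbit cones of relevant points.
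\end{definition}

\begin{proposition}
\label{poly}
A point $x$ is $\xi$-polystable if and only if it is relevant and $\xi\in\omega(x)^\circ$.
\end{proposition}

\begin{proof}
Let $G\mal x$ be closed in the affine set $X_D$, where $D\in|\xi|$, and let $D'$ be effective and invariant with $x\in X_{D'}$. By Lemma~\ref{basic}~(i), we may assume $X_D\subset X_{D'}$. For small $\varepsilon>0$, the divisor $D-\varepsilon D'$ is then effective and avoids $x$. Thus $\xi\in\omega(x)^\circ$.

Conversely, let $G\mal x$ be closed in an affine invariant open set. By purity, this set is $X_{D_0}$ for some effective invariant $D_0$. If $\xi\in\omega(x)^\circ$, there is a $D'\in|\xi-\varepsilon[D_0]|$ avoiding $x$. By Lemma~\ref{basic}~(i), we may change $D_0$ within its class so that $X_{D_0}\subset X_{D'}$. Then $D:=D'+\varepsilon D_0$ lies in $|\xi|$, and $G\mal x$ is closed in the affine set $X_D=X_{D_0}$.
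\end{proof}

\begin{lemma}
\label{face}
If $y\in\b{G\mal x}$, then $\omega(y)\preceq\omega(x)$.
\end{lemma}

\begin{proof}
The inclusion is clear. Let $D_1,D_2$ be effective invariant divisors avoiding $x$, and let $D\in|[D_1+D_2]|$ avoid $y$. By Lemma~\ref{basic}~(ii), we have $X_D\cap X_{D_1+D_2}=(X_D)_h$ with $h$ invariant. Since $h(y)=h(x)\ne0$, both $D_i$ avoid $y$.
\end{proof}

\begin{definition}
A face of $\omega(x)$ is \emph{attained at $x$} if it equals $\omega(y)$ for a relevant point $y\in\b{G\mal x}$. The \emph{GIT-bag} of a class $\xi$ with $X^{ss}(\xi)\ne\emptyset$ is
$$\mu(\xi) \; := \bigcap_{\omega\in C(X),\ \xi\in\omega^\circ}\omega .$$
For GIT-bags $\mu_1,\mu_2$, we write $\mu_1\le\mu_2$ if, for every relevant $x$ with $\mu_2^\circ\subset\omega(x)^\circ$, some face $\omega\preceq\omega(x)$ attained at $x$ satisfies $\mu_1^\circ\subset\omega^\circ$.
\end{definition}

The intersection may be infinite, so the next statement needs an argument.

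\begin{lemma}
\label{interior}
The set $\mu(\xi)^\circ$ is the intersection of the $\omega(x)^\circ$ over all $\xi$-polystable $x$. In particular, it contains $\xi$, and a relevant point $x$ is $\xi$-polystable if and only if $\mu(\xi)^\circ\subset\omega(x)^\circ$.
\end{lemma}

\begin{proof}
Let $\eta$ lie in that intersection, and let $\zeta\in\mu(\xi)$. For each $\xi$-polystable $x$, choose $\varepsilon_x>0$ and $D_x\in|\eta-\varepsilon_x\zeta|$ avoiding $x$. The invariant open sets $X_{D_x}$ cover $X^{ss}(\xi)$, and finitely many of them suffice. Let $\varepsilon$ be the least of the corresponding $\varepsilon_x$. Every $\xi$-polystable $y$ lies in one of these $X_{D_x}$, so
$$\eta-\varepsilon\zeta \; = \; (\eta-\varepsilon_x\zeta)+(\varepsilon_x-\varepsilon)\zeta \; \in \; \omega(y).$$
Thus $\eta\in\mu(\xi)^\circ$. Conversely, if $\eta\in\mu(\xi)^\circ$, then $\eta-\varepsilon\xi\in\mu(\xi)$ for some $\varepsilon>0$. Hence $\eta\in\omega(x)+\omega(x)^\circ\subset\omega(x)^\circ$ for every $\xi$-polystable $x$.
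\end{proof}

\begin{theorem}
\label{bags}
Let $\xi_1,\xi_2\in V$ admit semistable points. Then
$$X^{ss}(\xi_1)\subset X^{ss}(\xi_2)\iff\mu(\xi_1)\ge\mu(\xi_2).$$
The two sets are equal if and only if the GIT-bags are equal, and the first is saturated in the second if and only if $\mu(\xi_1)^\circ\supset\mu(\xi_2)^\circ$.
\end{theorem}

\begin{proof}
The inclusion holds if and only if every $\xi_1$-polystable point has a $\xi_2$-polystable point in its orbit closure. By Lemma~\ref{interior}, this means $\mu(\xi_1)\ge\mu(\xi_2)$. The set $X^{ss}(\xi)$ and the set of $\xi$-polystable points determine each other, and so do the latter set and $\mu(\xi)$. Finally, we have a saturated inclusion if and only if all $\xi_1$-polystable points are $\xi_2$-polystable. By Lemma~\ref{interior}, this is equivalent to $\xi_2\in\mu(\xi_1)^\circ$, and to $\mu(\xi_2)^\circ\subset\mu(\xi_1)^\circ$.
\end{proof}

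\begin{proposition}
\label{torus}
Let $G$ be a torus and $X$ projective. Then all points are relevant, and a face of $\omega(x)$ is attained at $x$ if and only if it belongs to $C(X)$. So $\mu_1\le\mu_2$ holds if and only if every $\omega_2\in C(X)$ with $\mu_2^\circ\subset\omega_2^\circ$ has a face $\omega_1\in C(X)$ with $\mu_1^\circ\subset\omega_1^\circ$.
\end{proposition}

\begin{proof}
Let $y\in X$. A high power of a linearized ample bundle has a semiinvariant section which vanishes on $\b{G\mal y}\setminus G\mal y$ but not at $y$. Its zero divisor $D$ is invariant and ample, and $y$ is polystable for $\alpha:=[D]$. So $y$ is relevant and $\alpha\in\omega(y)^\circ$.

Now suppose $\omega(y)\preceq\omega(x)$. Then $\alpha\in\omega(x)$. All members of $|\alpha|$ have affine complement, so $x$ is $\alpha$-semistable. Take an $\alpha$-polystable $y'\in\b{G\mal x}$. The faces $\omega(y')$ and $\omega(y)$ of $\omega(x)$ both contain $\alpha$ in their relative interiors, and hence they coincide.
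\end{proof}

\begin{remark}
Under the hypotheses of~\cite{BeHa}, the set $C(X)$ is the collection called $C_T(X)$ there, by~\cite[Proposition~3.1~(v) and Lemma~3.4]{BeHa}. So we recover~\cite[Theorems~4.3 and~4.4]{BeHa}.
\end{remark}

\section{Walls and cells}
\label{sec:walls}

In this section, we decompose $V$ into finitely many pieces such that the sets of semistable points belonging to one piece are saturated in a common set with a good quotient.

\begin{definition}
A \emph{wall} is a pair $(W,\ell)$, where $W\subset V$ is a vector subspace and $\ell\colon W\to\QQ$ is a linear form, possibly zero. It divides $V$ into the parts $V\setminus W$, $\{\ell>0\}$, $\{\ell=0\}$ and $\{\ell<0\}$. The \emph{cells} of a finite set of walls are the members of the common refinement of these partitions.
\end{definition}

If $V$ has finite dimension, then, after adding further walls, the cells are the relatively open cones of a rational hyperplane arrangement.

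Let $\pi\colon U\to Z$ be a good quotient of an invariant open set, and let $S\subset Z$ be closed and irreducible. An invariant divisor on $X$ is \emph{trivial along $S$} if its support misses $\pi^{-1}(O)$ for some open $O\subset Z$ meeting $S$. The classes of these divisors form a vector subspace $W(U,S)\subset V$. If $D$ and $D+\div h$ are both trivial along $S$, with $h$ invariant, then $h$ lies in $\KK(Z)^*_\QQ$ and is a unit at the generic point of $S$.

\begin{lemma}
\label{atlas}
There are affine invariant open sets $U_1,\ldots,U_r\subset X$ such that the orbit of every relevant point is a closed subset of some $U_i$.
\end{lemma}

\begin{proof}
Let an orbit of dimension $e$ be closed in an affine invariant open set $U$. The orbits of smaller dimension form a closed set. So, passing to some $U_h$, we may assume that $U$ contains none of them. Then all $e$-dimensional orbits of $U$ are closed in $U$. For each $e$, finitely many such sets cover the relevant points with $e$-dimensional orbit.
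\end{proof}

\begin{proposition}
\label{glue}
There is a finite set of walls such that, for every cell $\sigma$, the union $U(\sigma)$ of the sets $X^{ss}(\xi)$, $\xi\in\sigma$, is empty or has a good quotient, and each of these sets is saturated in $U(\sigma)$.
\end{proposition}

\begin{proof}
Let $\pi_i\colon U_i\to Z_i$ be the quotients of the sets of Lemma~\ref{atlas}. Let $R_{ij}\subset Z_i\times Z_j$ be the closure of the image of $U_i\cap U_j$. If $O\subset Z_j$ is open with $\pi_j^{-1}(O)\subset U_i$, then the image of $\pi_j^{-1}(O)$ is the graph of a morphism $O\to Z_i$. Hence
\begin{equation}
\label{graph}
R_{ij}\cap(Z_i\times O) \; = \; (\pi_i,\pi_j)\bigl(\pi_j^{-1}(O)\bigr).
\end{equation}
Call $(z,z')\in R_{ij}$ \emph{coherent} if the closed orbit of $U_i$ over $z$ equals the closed orbit of $U_j$ over $z'$. By Lemma~\ref{basic}~(iii) and~\eqref{graph}, the coherent points form an open subset of $R_{ij}$.

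Let $S$ be an irreducible component of its complement, and let $S_i\subset Z_i$ and $S_j\subset Z_j$ be the closures of the projections of $S$. Choose a $\QQ$-valued valuation $v$ of $\KK(X)$ whose restriction to $\KK(R_{ij})$ has centre $S$; it is trivial if $S=R_{ij}$. Put $W_i:=W(U_i,S_i)$ and $W_j:=W(U_j,S_j)$. For $\xi\in W_i\cap W_j$, choose representatives $D_i$ and $D_j$ which are trivial along $S_i$ and $S_j$ respectively, and set
$$\delta(\xi) \; := \; v(h),\qquad\text{where }D_i=D_j+\div h\text{ with $h$ invariant}.$$
This is a well defined linear form, because $v$ vanishes on units at the generic points of $S_i$ and $S_j$. We take the walls $(W_i,0)$, $(W_j,0)$ and $(W_i\cap W_j,\delta)$, for all $i$, $j$ and $S$.

\medskip\noindent
{\em Claim. } Let $\xi,\eta$ lie in the same cell. Let $D\in|\xi|$ and $D'\in|\eta|$ satisfy $X_D=\pi_i^{-1}(O)$ and $X_{D'}=\pi_j^{-1}(O')$. Then all points of $R_{ij}\cap(O\times O')$ are coherent.
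\medskip

Otherwise, $O\times O'$ meets some $S$. Then $D$ is trivial along $S_i$, and $D'$ is trivial along $S_j$. As $\xi$ and $\eta$ lie in the same cell, both belong to $W_i\cap W_j$. Write $D=D_j+\div h$ with $D_j$ trivial along $S_j$. Since $D$ is effective, $h$ is a regular function on $Z_j$ at the generic point of $S_j$, and thus $\delta(\xi)=v(h)\ge0$. Symmetrically, $\delta(\eta)\le0$. The signs agree, so both values are zero.

Hence $h$ is a unit at the generic point of $S_j$. This gives an open $O_j\subset Z_j$ meeting $S_j$ with $\pi_j^{-1}(O_j)\subset X_D\subset U_i$. Likewise, there is an open $O_i\subset Z_i$ meeting $S_i$ with $\pi_i^{-1}(O_i)\subset U_j$. Choose $(z,z')\in S\cap(O_i\times O_j)$, and let $G\mal x\subset U_i$ and $G\mal y\subset U_j$ be the closed orbits over $z$ and $z'$. By~\eqref{graph}, we have $\pi_i(y)=z$, so $x\in\b{G\mal y}$. But $x\in U_j$, and $G\mal y$ is closed in $U_j$. Thus $G\mal x=G\mal y$, which contradicts $(z,z')\in S$. The claim follows.

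By Corollary~\ref{chart}, each $X^{ss}(\xi)$ with $\xi\in\sigma$ is a union of affine sets $X_D=\pi_i^{-1}(O)$ with $D\in|\xi|$. Consider two such sets $X_D$ and $X_{D'}$ for classes in $\sigma$. By the claim, every point of $X_D\cap X_{D'}$ has the same closed orbit in its closure in $X_D$ as in $X_{D'}$. So the intersection is saturated in both. Therefore the quotients $O$ glue to a prevariety $Z$, and we obtain a morphism $U(\sigma)\to Z$ for which $X_D$ is the preimage of $O$. Again by the claim, the image of $X_D\cap X_{D'}$ in $O\times O'$ is the closed set $R_{ij}\cap(O\times O')$. Thus $Z$ is separated, and the assertions follow.
\end{proof}

\section{Passing to the quotient}
\label{sec:quot}

In this section, we prove the main theorem. We first fix a nonempty invariant open set $U\subset X$ with a good quotient $\pi\colon U\to Z$, and compare divisors on $X$ with divisors on a partial compactification of $Z$.

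A \emph{$G$-prime divisor} $E$ is the sum of the prime divisors in one $G$-orbit. We call it \emph{admissible} if $\pi(E\cap U)\ne Z$. An admissible $E$ is \emph{inner} if it meets $U$, and \emph{outer} otherwise. There are only finitely many outer ones. An invariant divisor is admissible if all its components are. The classes of admissible divisors form the subspace $V_U:=W(U,Z)$.

For admissible $E$, let $v_E$ be the restriction of $\operatorname{ord}_E$ to $\KK(Z)$, and let $c(E)\subset Z$ be its centre, with $c(E)=\emptyset$ if it has none. For inner $E$, we have $c(E)=\pi(E\cap U)$. By Abhyankar's inequality, $v_E$ is trivial or a positive multiple of a divisorial valuation.

We construct a normal variety $Y\supset Z$ whose prime divisors outside $Z$ correspond precisely to the valuations $v_E$ with $c(E)=\emptyset$. Start with a normal completion of $Z$. Successive normalized blow ups of the centres, which all lie outside $Z$, turn these finitely many valuations into divisors, see~\cite[Lemma~2.45]{KoMo}. Then remove all other prime divisors lying outside $Z$. We call $Y$ an \emph{extension} of $Z$.

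We say that $E$ lies \emph{over} a prime divisor $P\subset Y$ if $v_E=m_E\operatorname{ord}_P$ with $m_E>0$. Over each $P$ there are finitely many $E$, and at least one. If $P$ meets $Z$, there is even an inner one, because $\pi$ is surjective and $P$ is generically defined by one equation. We call $E$ \emph{ordinary} if it is inner and is the only $G$-prime divisor over some $P$. The other admissible $G$-prime divisors are \emph{special}.

\begin{lemma}
\label{special}
\begin{enumerate}
\item There are only finitely many special divisors.
\item Let $D$ be admissible, and let $h\in(\KK(X)^G)^*_\QQ$ be such that $D+\div h$ is effective or admissible. Then $h\in\KK(Z)^*_\QQ$, and $D+\div h$ is admissible.
\end{enumerate}
\end{lemma}

\begin{proof}
Factor $\pi$ through the quotient $Z^0$ of $U$ by the identity component $G^0$. The field $\KK(Z^0)$ is algebraically closed in $\KK(X)$. Indeed, over an affine open subset of $Z^0$, any algebraic element becomes integral after multiplication by a nonzero function. It is then regular by normality, and $G^0$-invariant because it has only finitely many conjugates. So the general fibre of $U\to Z^0$ is irreducible, see~\cite[4.5.9 and~9.7.8]{EGA}. Hence there is a dense open $Z_1\subset Z$ over which the fibres of $\pi$ have pure dimension $\dim X-\dim Z$ and $G$ permutes their components transitively.

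Let $E$ be admissible and meet $\pi^{-1}(Z_1)$. For reasons of dimension, $c(E)$ is a prime divisor, and $E$ contains a component of the fibre over a general point of it. Then $E$ contains the whole fibre, so it is the only inner divisor over $c(E)$. Only finitely many $G$-prime divisors miss $\pi^{-1}(Z_1)$, and the outer ones are among them. This gives~(i).

In~(ii), $\div h$ is effective on $\pi^{-1}(O)$ for some nonempty open $O\subset Z$. So $h$ is regular on $O$, and the assertion follows.
\end{proof}

For an admissible divisor $D$, we define a divisor on $Y$ by
$$D^\flat \; := \; \sum_P\min\{D_E/m_E;\ E\text{ over }P\}\,P .$$
We have $(D+\div h)^\flat=D^\flat+\div h$ for $h\in\KK(Z)^*_\QQ$. By Lemma~\ref{special}~(ii), this induces a map $V_U\to\Cl(Y)_\QQ$, which we write as $\xi\mapsto\xi^\flat$.

\begin{definition}
A class $\xi\in V_U$ is \emph{adapted} if the following holds for every admissible representative $D$ with $D^\flat\ge0$ and every admissible $E$ with $c(E)\ne\emptyset$: we have $D_E\ge0$, with equality precisely when $E$ is inner and $c(E)\not\subset\Supp D^\flat$.
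\end{definition}

\begin{proposition}
\label{dictionary}
Let $\xi$ be adapted, let $z\in Z$, and let $G\mal x\subset U$ be the closed orbit over $z$. Then $x$ is $\xi$-polystable if and only if $z\in Y^{ss}(\xi^\flat)$.
\end{proposition}

\begin{proof}
Let $x$ be $\xi$-polystable. By Corollary~\ref{chart}, there is a $D\in|\xi|$ with $X_D=\pi^{-1}(O)$, where $O$ is an affine neighbourhood of $z$. Then $D$ is admissible and $D^\flat\ge0$. If $P$ meets $O$, then an inner divisor over $P$ meets $\pi^{-1}(O)$, so $D^\flat_P=0$. If $P$ misses $O$, then every $E$ over $P$ misses $\pi^{-1}(O)$, so $D^\flat_P>0$. By purity, $Y_{D^\flat}=O$. Thus $z\in Y^{ss}(\xi^\flat)$.

Conversely, let $z\in Y^{ss}(\xi^\flat)$. By Lemma~\ref{basic}~(i) for the trivial group, $\xi$ has an admissible representative $D$ such that $D^\flat\ge0$ and $O:=Y_{D^\flat}$ is an affine neighbourhood of $z$ inside $Z$. If $c(E)=\emptyset$, then $E$ lies over some $P\subset Y\setminus Z$, and $D_E\ge m_ED^\flat_P>0$. If $c(E)\ne\emptyset$, then $D_E\ge0$, with equality precisely when $E$ meets $\pi^{-1}(O)$, because $\xi$ is adapted. The remaining $G$-prime divisors meet $\pi^{-1}(O)$ and do not occur in $D$. So $D$ is effective, and purity gives $X_D=\pi^{-1}(O)$. The orbit $G\mal x$ is closed in this affine set.
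\end{proof}

\begin{lemma}
\label{onto}
Every class in $\Cl(Y)_\QQ$ is of the form $\xi^\flat$ with $\xi$ adapted.
\end{lemma}

\begin{proof}
Given a divisor $\Delta$ on $Y$, we define an admissible divisor $D$. If $c(E)=\emptyset$ and $E$ lies over $P$, put $D_E:=m_E\Delta_P$. If $c(E)\ne\emptyset$, choose $g_E\in\KK(Z)^*_\QQ$ with $\Delta\le\div g_E$ near the generic point of $c(E)$, and with equality if $\Delta$ is $\QQ$-Cartier there. Put $D_E:=v_E(g_E)$ if $E$ is inner and equality holds, and $D_E:=v_E(g_E)+1$ otherwise. For inner $E$ with $c(E)\not\subset\Supp\Delta$, this gives $D_E=0$, so $D$ is a finite sum. By construction, $D^\flat=\Delta$.

Suppose $\Delta+\div h\ge0$. Then $g_Eh$ is regular at the generic point of $c(E)$, so $v_E(g_Eh)\ge0$. If $\Delta$ is $\QQ$-Cartier there, this value vanishes precisely when $c(E)\not\subset\Supp(\Delta+\div h)$. If not, then $c(E)$ lies in that support, and $(D+\div h)_E\ge1$. Hence $[D]$ is adapted.
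\end{proof}

Next we show that finitely many walls suffice to guarantee adaptedness. Let $c(E)\ne\emptyset$. For $\xi\in W(U,c(E))$, let $\ell_E(\xi)$ be the coefficient of $E$ in a representative which is trivial along $c(E)$. This is a well defined linear form, and it is zero for inner $E$. We call $\xi\in V_U$ \emph{compatible with $E$} if $\xi\in W(U,c(E))$ and, in case $E$ is outer, $\ell_E(\xi)>0$.

\begin{lemma}
\label{compatible}
Every $\xi\in V_U$ is compatible with all ordinary $E$. If $\xi$ is compatible with all admissible $E$ having $c(E)\ne\emptyset$, then it is adapted.
\end{lemma}

\begin{proof}
Let $E$ be ordinary, lying over $P$. Using a local equation of $P$, we find an admissible representative of $\xi$ not containing $E$. None of its inner components has an image containing $P\cap Z$, so it is trivial along $c(E)$.

For the second assertion, fix $E$. Choose a representative $D'$ whose support misses $\pi^{-1}(O)$, where $O\subset Z$ is open and meets $c(E)$. Let $P$ be a prime divisor meeting $O$. Then $D'$ is trivial along $P\cap Z$. So the inner divisors over $P$ have coefficient zero in $D'$, and, by compatibility, the outer ones have positive coefficient. Hence $(D')^\flat$ vanishes on $O$.

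Any admissible representative of $\xi$ is of the form $D=D'+\div h$ with $h\in\KK(Z)^*_\QQ$, and $D^\flat=\div h$ on $O$. If $D^\flat\ge0$, then $h$ is regular on $O$. Thus $v_E(h)\ge0$, with equality precisely when $c(E)\not\subset\Supp D^\flat$. Since $D_E=\ell_E(\xi)+v_E(h)$, the class $\xi$ is adapted.
\end{proof}

\begin{theorem}
\label{reduction}
Let a reductive group $G$ act on a normal variety $X$. Then there is a finite set of walls in $V$ with the following property. For every cell $\sigma$ containing a class with semistable points, there are
\begin{itemize}
\item an invariant open set $U_\sigma\subset X$ with a good quotient $\pi_\sigma\colon U_\sigma\to Z_\sigma$,
\item an open embedding of $Z_\sigma$ into a normal variety $Y_\sigma$,
\item a vector subspace $V_\sigma\supset\sigma$ and a linear map $\lambda_\sigma\colon V_\sigma\to\Cl(Y_\sigma)_\QQ$,
\end{itemize}
such that the following statements hold.
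\begin{enumerate}
\item For all $\xi\in\sigma$, we have $X^{ss}(\xi)=\pi_\sigma^{-1}(Y_\sigma^{ss}(\lambda_\sigma(\xi)))$.
\item The map $\lambda_\sigma$ sends $G$-effective classes to effective classes.
\item For every $\Delta\in\Cl(Y_\sigma)_\QQ$, there is a $\xi\in V$ such that $Z_\sigma\cap Y_\sigma^{ss}(\Delta)$ is the set of points over which the closed orbit of $U_\sigma$ is $\xi$-polystable.
\end{enumerate}
\end{theorem}

\begin{proof}
We start with the walls of Proposition~\ref{glue} and refine twice. Each time, we add finitely many walls for each of the finitely many cells.

Let $\sigma_1$ be a cell with $U:=U(\sigma_1)\ne\emptyset$, and let $\pi\colon U\to Z$ be the quotient. Add the wall $(V_U,0)$, and the walls $(W(U,c(E)),\ell_E)$ for all special $E$ with $c(E)\ne\emptyset$. Let $\sigma_2\subset\sigma_1$ be one of the new cells with $U':=U(\sigma_2)\ne\emptyset$. Then $U'=\pi^{-1}(Z')$ with $Z'\subset Z$ open. The sets $U$ and $U'$ have the same admissible divisors, and the centre of $v_E$ on $Z'$ is $c(E)\cap Z'$. If this is nonempty, then $E$ is inner for $U'$ if and only if it is inner for $U$.

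\medskip\noindent
{\em Claim. } Every $\xi\in\sigma_2$ is adapted with respect to $U'$.
\medskip

The set $Z'$ is covered by open sets $O$ such that $\pi^{-1}(O)=X_D$ for some $\eta\in\sigma_2$ and $D\in|\eta|$. Such a $D$ is admissible, and therefore $\sigma_2\subset V_U=V_{U'}$. Let $E$ be special for $U$, with $c(E)$ meeting $Z'$. Choose $O$ as above meeting $c(E)$. Then $D$ is trivial along $c(E)$, and it contains $E$ if $E$ is outer. So $\eta$ is compatible with $E$, and hence so is $\xi$, which lies in the same cell. For ordinary $E$, compatibility is automatic. Finally, if $c(E)$ meets $Z'$, compatibility with $E$ passes from $U$ to $U'$, because $c(E)$ is irreducible. Lemma~\ref{compatible}, applied to $U'$, gives the claim.

From now on, all notions refer to $U'$. Let $Y$ be an extension of $Z'$. For $\xi\in\sigma_2$, the set $X^{ss}(\xi)$ is saturated in $U'$. So the claim and Proposition~\ref{dictionary} yield
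$$X^{ss}(\xi) \; = \; \pi^{-1}\bigl(Z'\cap Y^{ss}(\xi^\flat)\bigr).$$

It remains to make $\xi\mapsto\xi^\flat$ linear. For distinct $E,E'$ over the same prime divisor of $Y$, the expression $D_E/m_E-D_{E'}/m_{E'}$ defines a linear form on $V_{U'}$. By Lemma~\ref{special}~(i), there are finitely many such pairs, and we add the corresponding walls. On each new cell $\sigma\subset\sigma_2$, the minimum defining $D^\flat_P$ is attained at a fixed $E(P)$. Put $U_\sigma:=U'$, $Z_\sigma:=Z'$, $Y_\sigma:=Y$, $V_\sigma:=V_{U'}$, and, for admissible $D$,
$$\lambda_\sigma([D]) \; := \; \Bigl[\,\sum_P\frac{D_{E(P)}}{m_{E(P)}}\,P\,\Bigr].$$
This map is linear and agrees with $\xi\mapsto\xi^\flat$ on $\sigma$, which proves~(i). By Lemma~\ref{special}~(ii), every effective invariant representative of a class in $V_\sigma$ is admissible, which proves~(ii). Statement~(iii) follows from Lemma~\ref{onto} and Proposition~\ref{dictionary}.
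\end{proof}

Statements~(i) and~(iii) together decide when the collection of GIT-bags is finite.

\begin{corollary}
\label{criterion}
There are only finitely many GIT-bags if and only if, for each of the finitely many pairs $Z_\sigma\subset Y_\sigma$, there are only finitely many sets of the form $Z_\sigma\cap Y_\sigma^{ss}(\Delta)$ with $\Delta\in\Cl(Y_\sigma)_\QQ$.
\end{corollary}

\begin{remark}
Let $X$ be projective, and let $\xi\in\sigma$ be an ample class with semistable points. The quotient of $X^{ss}(\xi)$ is projective and open in $Z_\sigma$, so $X^{ss}(\xi)=U_\sigma$. Thus the theorem contains the finiteness of ample GIT-classes proved in~\cite{DoHu} and~\cite{Th}.
\end{remark}

\section{Orbits of small codimension}
\label{sec:small}

In this section, we apply Theorem~\ref{reduction} when the $Y_\sigma$ are curves or surfaces. The codimension $d(X)$ of a general orbit is the transcendence degree of $\KK(X)^G$, by Rosenlicht's theorem. Hence $\dim Y_\sigma\le d(X)$.

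We call a subset of a finite dimensional rational vector space \emph{semilinear} if it is a finite union of relatively open polyhedral cones. Boolean combinations and linear images of semilinear sets are semilinear. The surfaces we meet may be singular and need not be complete or quasiprojective, so we give a direct argument instead of using~\cite{BKS}.

\begin{lemma}
\label{surface}
Let $\Delta_0,\ldots,\Delta_n$ be effective divisors on a normal surface $Y$, with $Y^{ss}(\Delta_0)\ne\emptyset$. Put $\Delta(s):=\sum s_i\Delta_i$. Then the sets
$$\Sigma_y \; := \; \{s\in\QQ_{>0}\times\QQ_{\ge0}^n;\ y\in Y^{ss}(\Delta(s))\},\qquad y\in Y,$$
are semilinear and finite in number.
\end{lemma}

\begin{proof}
The surface has finitely many singular points. So it suffices to treat two cases: $y$ runs through a smooth affine open set $O$, or $y$ is the only singular point of an affine open set $O$. Choose a normal projective surface $\b{Y}\supset O$ which is smooth outside $O$ and on which all prime divisors of $Y$ appear as curves. Let $B$ be the finite set of the other curves of $\b{Y}$; they miss $O$. We regard divisors on $Y$ as divisors on $\b{Y}$. Then $\Cl(Y)_\QQ$ is the quotient of $\Cl(\b{Y})_\QQ$ by the span of $B$, and we write $\equiv$ for equality in this quotient.

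Every ample class on $\b{Y}$ has an effective representative whose complement is an affine neighbourhood of $y$ inside $O$. By purity, it defines a class on $Y$ having $y$ in its ample locus. Proposition~\ref{poly} for the trivial group therefore gives, for all $y\in O$:
\begin{equation}
\label{decomp}
y\in Y^{ss}(\Delta)\iff\Delta\equiv A'+N'\text{ with $A'$ ample, $N'\ge0$, $y\notin\Supp N'$.}
\end{equation}
In particular, $\Delta_0\equiv A+N_0$ with $A$ ample and $N_0\ge0$. Put $N(s):=s_0N_0+\sum_{i\ge1}s_i\Delta_i$, so that $\Delta(s)\equiv s_0A+N(s)$. Let $C_1,\ldots,C_m$ be the curves which lie in $B$ or occur in $N_0,\Delta_1,\ldots,\Delta_n$.

\medskip\noindent
{\em Claim. } We have $s\in\Sigma_y$ if and only if there is an effective $\QQ$-Cartier divisor $M=\sum t_kC_k$ on $\b{Y}$ such that
\begin{enumerate}
\item[(a)] $t_k\le N(s)_{C_k}$ for all $C_k\notin B$, with equality if $y\in C_k$,
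\item[(b)] $(s_0A+M)\cdot C_k>0$ for all $k$.
\end{enumerate}
\medskip

Given such an $M$, the divisor $s_0A+M$ is positive on all curves and has positive square. So it is ample by the Nakai--Moishezon criterion. After dropping its components in $B$, the divisor $N(s)-M$ is effective and avoids $y$. Thus~\eqref{decomp} gives $s\in\Sigma_y$.

Conversely, let $\Delta(s)\equiv A'+N'$ as in~\eqref{decomp}. Adding curves of $B$ to $N'$, we may assume that $A'+N'$ is $\QQ$-linearly equivalent on $\b{Y}$ to $s_0A+N$, where $N-N(s)$ is effective and supported on $B$. With the coefficientwise minimum, put
$$M:=N-\min(N,N'),\qquad M':=N'-\min(N,N').$$
These are effective divisors without common component, $M$ satisfies~(a), and $s_0A+M$ is $\QQ$-linearly equivalent to $A'+M'$. Since $M'$ avoids $y$ and $\b{Y}$ is smooth away from $y$, both $M'$ and $M$ are $\QQ$-Cartier. Each $C_k$ fails to be a component of $M$ or of $M'$. Computing the intersection number on the corresponding side gives~(b), and the claim is proved.

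Being $\QQ$-Cartier is a linear condition on $t$. So the claim exhibits $\Sigma_y$ as the projection of a set defined by finitely many linear equations and inequalities in $(s,t)$. This system depends only on which of the $C_k$ contain $y$.
\end{proof}

\begin{theorem}
\label{small}
Let a reductive group $G$ act on a normal variety $X$.
\begin{enumerate}
\item If $d(X)\le1$, then there is a finite set of walls such that $X^{ss}(\xi)$ is constant on each cell.
\item If $d(X)=2$, then every cone $\Gamma\subset V$ generated by finitely many $G$-effective classes is a finite union of relatively open rational polyhedral cones on which $X^{ss}(\xi)$ is constant.
\end{enumerate}
\end{theorem}

\begin{proof}
Take the walls of Theorem~\ref{reduction}. If $Y_\sigma$ is a point or an affine curve, then every ample locus equals $Y_\sigma$. If $Y_\sigma$ is a projective curve, the ample locus is $Y_\sigma$ in positive degree and empty otherwise. In that case, we add the wall $(V_\sigma,\deg\circ\lambda_\sigma)$. Then $X^{ss}(\xi)$ is constant on the new cells inside any $\sigma$ with $\dim Y_\sigma\le1$. This proves~(i).

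For~(ii), it remains to consider the cells $\sigma$ for which $Y_\sigma$ is a surface. The set $\Gamma\cap\sigma$ is a finite union of relatively open polyhedral cones $\tau$. We may assume that $\tau$ contains a class $\eta_0$ with semistable points. Let $\eta_1,\ldots,\eta_n$ generate the closure of $\tau$. These classes lie in $\Gamma\cap V_\sigma$, and
$$\tau \; = \; \{s_0\eta_0+\ldots+s_n\eta_n;\ s_0>0,\ s_1,\ldots,s_n\ge0\}.$$
By Theorem~\ref{reduction}, the classes $\lambda_\sigma(\eta_i)$ are effective, and $\lambda_\sigma(\eta_0)$ has a nonempty ample locus. By Lemma~\ref{surface}, the sets $\{\xi\in\tau;\ y\in Y_\sigma^{ss}(\lambda_\sigma(\xi))\}$ are semilinear and finite in number. They generate a finite partition of $\tau$ into semilinear sets, and on each of these $X^{ss}(\xi)$ is constant.
\end{proof}

By Theorem~\ref{bags}, the relative interior of a GIT-bag is a union of GIT-classes. So we obtain the finite polyhedral picture of~\cite{BeHa} in the following cases, with no assumption on the Cox ring.

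\begin{corollary}
Suppose that $d(X)\le1$ and $\dim V<\infty$, or that $d(X)=2$ and the cone of $G$-effective classes is finitely generated. Then there are only finitely many GIT-bags, and each has the same relative interior as a rational polyhedral cone.
\end{corollary}

\section{Examples}
\label{sec:ex}

In this section, we show that the preceding results are sharp; here $\KK=\CC$. The first two examples concern Proposition~\ref{torus}. If either of its hypotheses is dropped, then no rule involving only the set $C(X)$ can describe the inclusions between sets of semistable points.

\begin{example}
Let $\CC^*$ act by $t\mal(a,b)=(ta,b)$ on $X:=\CC^2$ and on $X':=\CC^2\setminus\{0\}$. In both cases, $V$ is spanned by the class $\xi$ of $\{a=0\}$, and the orbit cones of the relevant points are $\{0\}$ and $\QQ_{\ge0}\xi$. In both cases, the $\xi$-semistable points form the set $\{a\ne0\}$. This set lies in $X^{ss}(0)=X$, but not in $(X')^{ss}(0)=\{b\ne0\}$.
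\end{example}

\begin{example}
\label{sl2}
Consider coordinates $u=(u_1,u_2)$, $v=(v_1,v_2)$, $a$, $b$ on $\CC^6$, and let $(\CC^*)^2$ act with the weights
$$\deg u_i=\deg a=(1,0),\qquad\deg v_i=(0,1),\qquad\deg b=(1,1).$$
The quotient $X$ of the set where $(u,a)\ne0$ and $(v,b)\ne0$ is a toric $\PP_2$-bundle over $\PP_2$. It contains $X':=\{b=0\}\cong\PP_2\times\PP_1$. Let $G=\SL_2$ act in the standard way on $u$ and $v$. For both varieties, we have $V=\QQ^2$. The invariant sections are generated by $a$, $b$ and $f:=\det(u,v)$ on $X$, and by $a$ and $f$ on $X'$. Note that $\deg f=(1,1)$.

Every orbit cone is generated by a subset of $\{(1,0),(1,1)\}$. The multiples of $(1,0)$ have no semistable points, because $\{a\ne0\}$ contains complete curves. The classes $(1,1)$ and $(2,1)$ do have semistable points, because $\{f\ne0\}$ and $\{af\ne0\}$ are affine. By Proposition~\ref{poly}, we get
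$$C(X) \; = \; C(X') \; = \; \{\varrho,\kappa\},\qquad\varrho:=\QQ_{\ge0}(1,1),\qquad\kappa:=\varrho+\QQ_{\ge0}(1,0).$$
In both cases, $\mu(1,1)=\varrho$ and $\mu(2,1)=\kappa$. On $X'$, we have
$$(X')^{ss}(2,1) \; = \; \{af\ne0\} \; \subset \; \{f\ne0\} \; = \; (X')^{ss}(1,1).$$
On $X$, this inclusion fails. The point $x$ with $u=v=0$ and $a=b=1$ lies in the affine set $\{ab\ne0\}$, so it is $(2,1)$-semistable. It also lies in the projective plane $\{v=0\}$, on which $b$ trivializes the class $(1,1)$. Any effective divisor of that class avoiding $x$ avoids the whole plane, and hence its complement is not affine. So $x$ is not $(1,1)$-semistable.
\end{example}

\begin{example}
\label{sharp}
We show that the bounds on $d(X)$ in Theorem~\ref{small} are optimal for every connected $G$. Let $\b{G}$ be a normal projective completion of $G$, equivariant for left translation, with boundary divisor $\partial$. For a normal projective variety $Y$, put $X:=Y\times\b{G}$. Then $\KK(X)^G=\KK(Y)$ and $d(X)=\dim Y$. For a divisor $\Delta$ on $Y$, let $\xi(\Delta)$ be the class of $\Delta\times\b{G}+Y\times\partial$. The members of $|\xi(\Delta)|$ are the divisors $\Delta'\times\b{G}+Y\times\partial$, where $\Delta'$ is effective and $\QQ$-linearly equivalent to $\Delta$. Hence
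$$X^{ss}(\xi(\Delta)) \; = \; Y^{ss}(\Delta)\times G .$$
If $\Delta$ is big and semiample, then $Y^{ss}(\Delta)$ is the complement of the union of all curves of degree zero. Indeed, an effective representative with affine complement must contain these curves, and the other points are reached by pulling back hypersurface sections along the birational morphism defined by $\Delta$.

Let $S$ be the blow up of $\PP_2$ in nine very general points. It has infinitely many $(-1)$-curves $C$. Let $N_C$ be the pullback of an ample divisor under the contraction of $C$. Then $S^{ss}(N_C)=S\setminus C$. So, for $Y=S$, we have $d(X)=2$ and infinitely many GIT-bags.

Now let $p\colon Y\to S$ be the bundle $\PP(\OO\oplus L)$ with $L$ ample. It carries a big and semiample class $\zeta$ contracting the negative section $S_0\cong S$ to a point and nothing else. For $\varepsilon>0$, the class $\zeta+\varepsilon p^*N_C$ is big and semiample, and its only curve of degree zero is $C\subset S_0$. So its ample locus is $Y\setminus C$. Choose a polytope of big classes which is a neighbourhood of $\zeta$ in the finite dimensional space $\Cl(Y)_\QQ$. For every $C$, it contains $\zeta+\varepsilon p^*N_C$ for small $\varepsilon$. Hence the classes $\xi(\Delta)$ of its vertices, all of which have semistable points, generate a cone meeting infinitely many GIT-classes. Here $d(X)=3$. Replacing $Y$ with $Y\times\PP_k$ and adding the hyperplane class, we obtain the same for $d(X)=3+k$.
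\end{example}

\end{document}
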